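\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\emergencystretch 3em

\title{Reedy decompositions: short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conde, Dalezios and Koenig characterised Reedy algebras as quasi-hereditary algebras with a suitable exact Borel subalgebra and Delta subalgebra. We give a short proof of their theorem, based on Nakayama's lemma and one filtration of the Borel subalgebra. Their second characterisation, in terms of $eAe$ and $A/AeA$, turns out to be false as stated: an algebra of dimension five violates one implication. We supply the missing condition and deduce the corrected theorem from a single diagram.
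\end{abstract}

\subjclass[2020]{16G10, 16W70}
\keywords{Reedy algebra, quasi-hereditary algebra, exact Borel subalgebra, triangular decomposition}

\maketitle

\section{Introduction}

Reedy algebras, defined by Dalezios and \v{S}\v{t}ov\'\i\v{c}ek \cite{DS}, are finite-dimensional linear counterparts of the Reedy categories of homotopy theory. Such an algebra $A$ has a subalgebra $C$ that raises degrees and a subalgebra $B$ that lowers them, and multiplication identifies $C\otimes_SB$ with $A$, where $S=B\cap C$. Reedy algebras are quasi-hereditary \cite{DS}. They include the quasi-hereditary monomial algebras \cite{RR}, matroidal Schur algebras \cite{Mau} and interval endomorphism algebras of posets \cite{Aok}.

Conde, Dalezios and Koenig \cite[Theorem~4.1]{CDK} showed that Reedy decompositions are the same as the decompositions into a Delta subalgebra and an exact Borel subalgebra studied by Koenig \cite{Koe1,Koe2}. Their proof combines Koenig's decomposition theorem \cite[Theorem~4.1]{Koe2} with the classification of simple modules in \cite{DS}. Theorem~\ref{thm:first} below is their theorem, over an arbitrary field, with a proof that needs neither result. We regard multiplication $C\otimes_SB\to A$ as a map of right $B$--modules. By Nakayama's lemma it is bijective exactly when $A$ is projective over $B$ and the map is bijective on tops. These two conditions translate directly into the properties of an exact Borel subalgebra and of a Delta subalgebra. The heredity chain is induced from the degree filtration of $B$, and its layers are read off all at once, so there is no induction over quotient algebras. Two descriptions of Delta subalgebras are treated as equivalent in \cite{CDK}. Over general fields they differ, and we determine what each of them yields.

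Constructing standard modules and standard filtrations by induction from $B$ is an old idea, and we claim no novelty for it. It underlies \cite{Koe1,Koe2}, as well as the more general triangular theories of Brundan and Stroppel \cite[\S5]{BS} and of Sam and Snowden \cite{SS}. Lemma~\ref{lem:delta} is a version, for arbitrary fields, of one direction of \cite[Theorem~B]{Koe1}.

The second main result of Conde, Dalezios and Koenig, \cite[Theorem~5.3]{CDK}, is modelled on a theorem of Dlab and Ringel \cite[Theorem~1]{DRcomp}. It asserts that a Reedy decomposition can be detected from $eAe$, $A/AeA$ and the map $Ae\otimes_{eAe}eA\to AeA$, using either one or all of the idempotents $e$ defined by bounding the degree. We cannot prove this as stated, because the version with one idempotent is false (Example~\ref{ex:counter}). Theorem~\ref{thm:second} contains the version with all idempotents, and repairs the other version by a condition that is both necessary and sufficient. Its proof uses no theory of quasi-hereditary algebras, and the hypothesis $A=CB$ of \cite{CDK} is no longer needed.

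\section{Quasi-hereditary algebras and their subalgebras}

Algebras and modules are finite-dimensional over a field $k$, and subalgebras are unital. Modules are left modules unless stated otherwise, and $(-)^*$ denotes the $k$--dual. An algebra is \textit{elementary} if its simple modules are one-dimensional. The simple $A$--modules $L(i)$ are indexed by a set $I$ of \textit{weights}, and $P(i)$ is the projective cover of $L(i)$. A superscript indicates the algebra when this is not $A$.

An ideal $J$ of $A$ is a \textit{heredity ideal} if it is idempotent, projective as a left module, and satisfies $J(\rad A)J=0$. A \textit{heredity chain} is a chain of ideals $0=J_{-1}\subseteq J_0\subseteq\dots\subseteq J_m=A$ in which each $J_t/J_{t-1}$ is a heredity ideal of $A/J_{t-1}$. The \textit{level} $l(i)$ is the unique $t$ such that $L(i)$ occurs in the top of $J_t/J_{t-1}$. We write $i\lhd j$ when $l(i)>l(j)$, and call $(A,\unlhd)$ \textit{quasi-hereditary}. The \textit{standard module} $\Delta(i)$ is the largest quotient of $P(i)$ whose composition factors have weights $\unlhd\, i$. We take from the literature only the following basic facts; see \cite{CPS,DR,DRapp}.
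\begin{itemize}
\item[(Q1)] The module $\Delta(i)$ is the projective cover of $L(i)$ over $A/J_{l(i)-1}$. Up to isomorphism, the indecomposable summands of $J_t/J_{t-1}$ are the $\Delta(i)$ with $l(i)=t$.
\item[(Q2)] The composition factors of $\rad\Delta(i)$ have weights $\lhd\, i$. The kernel of $P(i)\to\Delta(i)$ is filtered by modules $\Delta(j)$ with $j\rhd i$.
\item[(Q3)] The same chain is a heredity chain of $A^{op}$, and $L(i)^*$ has level $l(i)$.
\end{itemize}

Let $B$ and $C$ be subalgebras of a quasi-hereditary algebra $(A,\unlhd)$, with their weights also indexed by $I$. Then $B$ is an \textit{exact Borel subalgebra} if $(B,\unlhd)$ is quasi-hereditary with simple standard modules, $A$ is projective as a right $B$--module (equivalently, $A\otimes_B-$ is exact), and $A\otimes_BL^B(i)\cong\Delta(i)$ for all $i$. We call $C$ a \textit{Delta subalgebra} if it has the following two properties.
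\begin{itemize}
\item[(D1)] The algebra $C^{op}$ is an exact Borel subalgebra of $A^{op}$.
\item[(D2)] The algebra $(C,\unlhd)$ is quasi-hereditary with projective standard modules, and $\Delta(i)\cong P^C(i)$ as $C$--modules for all $i$.
\end{itemize}
In \cite[\S2]{CDK}, Delta subalgebras are introduced by (D1), and (D2) is recorded as a consequence. For algebraically closed fields this is \cite[Theorem~B]{Koe1}, but it fails in general (Example~\ref{ex:field}). We shall therefore keep track of which property is used.

\section{Reedy algebras}

Let $E=\{e_i\mid i\in I\}$ be a set of non-zero orthogonal idempotents of $A$ with sum $1$. Let $S$ be its span and let $\deg\colon I\to\mathbb N$ be a function. A subalgebra $\Lambda\supseteq S$ is \textit{raising} if $e_i\Lambda e_i=ke_i$ for all $i$ and if, for $i\neq j$, the space $e_j\Lambda e_i$ vanishes unless $\deg j>\deg i$. It is \textit{lowering} if the same holds with $\deg j<\deg i$.

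\begin{definition}[\cite{DS}; {\cite[Definition~3.1]{CDK}}]
The triple $(A,C,B)$ is \textit{Reedy} if, for some $E$ and $\deg$, the subalgebra $C$ is raising, the subalgebra $B$ is lowering, and the multiplication map
\[
\mu\colon C\otimes_SB=\bigoplus_{i\in I}Ce_i\otimes_ke_iB\longrightarrow A
\]
is bijective. (In \cite{CDK}, $C$ and $B$ are also written $A^+$ and $A^-$.)
\end{definition}

If $\Lambda$ is raising or lowering, then $\bigoplus_{i\ne j}e_j\Lambda e_i$ is a nilpotent ideal complementary to $S$, so it is $\rad\Lambda$. Hence $\Lambda$ is elementary, and the $P^\Lambda(i)=\Lambda e_i$ are its indecomposable projective modules, listed without repetition. Moreover, $S$ is a maximal semisimple subalgebra of $\Lambda$, since every semisimple subalgebra embeds into $\Lambda/\rad\Lambda\cong S$.

Let $C$ be raising and $B$ lowering, and put $s_t=\sum_{\deg i\le t}e_i$. Comparing degrees gives $B\cap C=S$ and
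\begin{equation}\label{eq:deg}
s_tC=s_tCs_t,\qquad Bs_t=s_tBs_t,\qquad (\rad B)s_t\subseteq s_{t-1}B.
\end{equation}
Consider the induced modules
\[
M_i=A\otimes_BL^B(i)=Ae_i/A(\rad B)e_i,
\]
and let $v_i\in M_i$ be the class of $e_i$.

\begin{lemma}\label{lem:key}
Let $C$ be raising and $B$ lowering. Then $\mu$ is bijective if and only if $A$ is a projective right $B$--module and all the maps $\varphi_i\colon Ce_i\to M_i$, $c\mapsto cv_i$, are bijective.
\end{lemma}

\begin{proof}
The right $B$--module $C\otimes_SB$ is projective, and applying $-\otimes_BB/\rad B$ to $\mu$ gives $\bigoplus_i\varphi_i$. So the conditions are necessary. If they hold, then $\mu$ is surjective by Nakayama's lemma, and it splits. Its kernel $K$ is thus a direct summand with $K/K\rad B=0$, whence $K=0$.
\end{proof}

\begin{proposition}\label{prop:chain}
If $(A,C,B)$ is Reedy, then the ideals $J_t=As_tA$ form a heredity chain. The weights of $A$ can be indexed by $I$ so that $l(i)=\deg i$ and $\Delta(i)\cong M_i=(A/J_{l(i)-1})e_i$.
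\end{proposition}

\begin{proof}
By \eqref{eq:deg}, $s_tA=s_tCB\subseteq As_tB$, so $J_t=As_tB$. Again by \eqref{eq:deg}, $s_tB$ is a left ideal of $B$, and $\rad B$ annihilates $s_tB/s_{t-1}B$. Since $A\otimes_B-$ is exact by Lemma~\ref{lem:key}, we obtain isomorphisms of $A$--modules
\begin{equation}\label{eq:layer}
J_t/J_{t-1}\cong A\otimes_B(s_tB/s_{t-1}B)\cong\bigoplus_{\deg i=t}M_i^{\oplus\dim e_iB}.
\end{equation}

Put $\bar A=A/J_{t-1}$ and $\varepsilon=s_t-s_{t-1}$. If $\deg i=t$, then $s_{t-1}Be_i=(\rad B)e_i$, and therefore $M_i=\bar Ae_i$. So the idempotent ideal $J_t/J_{t-1}=\bar A\varepsilon\bar A$ is projective over $\bar A$. As the $\varphi_i$ are surjective, $\varepsilon\bar A\varepsilon$ is the image of the semisimple algebra $\varepsilon C\varepsilon=\varepsilon S$. Hence $\varepsilon(\rad\bar A)\varepsilon=0$, and $J_t/J_{t-1}$ is a heredity ideal.

The modules $M_i\cong Ce_i$ are indecomposable and pairwise non-isomorphic already over $C$. By \eqref{eq:layer} and (Q1), they are precisely the standard modules, and $M_i$ has level $\deg i$.
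\end{proof}

Two special cases give the familiar description of directed algebras.

\begin{lemma}\label{lem:directed}
Let $\Lambda$ be elementary, with a complete set $E$ of primitive orthogonal idempotents and $P^\Lambda(i)=\Lambda e_i$. Let $i\lhd j$ mean $\deg i>\deg j$. Then $\Lambda$ is raising (resp.\ lowering) if and only if $(\Lambda,\unlhd)$ is quasi-hereditary with projective (resp.\ simple) standard modules.
\end{lemma}

\begin{proof}
For `only if', apply Proposition~\ref{prop:chain} to the Reedy triple $(\Lambda,\Lambda,S)$ (resp.\ $(\Lambda,S,\Lambda)$). For `if', note that $\dim e_j\Lambda e_i$ is the multiplicity of $L^\Lambda(j)$ in $P^\Lambda(i)$, and use the first (resp.\ second) part of (Q2).
\end{proof}

\section{Characterising Reedy algebras by Borel and Delta subalgebras}

Suppose that $B$ and $C$ are elementary and that $S=B\cap C$ is a maximal semisimple subalgebra of each. Then $S$ embeds into $B/\rad B\cong k^r$, so it is spanned by orthogonal idempotents with sum $1$. These are primitive in $B$ and in $C$, since splitting one of them would produce a larger semisimple subalgebra. They therefore label the weights of both algebras. This is the set $E$ used below, and it gives the identification of weights meant in (ii). In (iii), the indexing of the weights is not assumed to respect this identification.

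\begin{theorem}[{\cite[Theorem~4.1]{CDK}}]\label{thm:first}
For subalgebras $B$ and $C$ of $A$, with $S=B\cap C$, the following are equivalent.
\begin{itemize}
\item[(i)] The triple $(A,C,B)$ is Reedy.
\item[(ii)] Both $B$ and $C$ are elementary with $S$ as a maximal semisimple subalgebra, and multiplication $C\otimes_SB\to A$ is an isomorphism of bimodules. For one and the same order on the weights, $B$ is quasi-hereditary with simple standard modules and $C$ is quasi-hereditary with projective standard modules.
\item[(iii)] Both $B$ and $C$ are elementary with $S$ as a maximal semisimple subalgebra, and $A$ has a quasi-hereditary structure for which $B$ is an exact Borel subalgebra and $C$ is a Delta subalgebra.
\end{itemize}
In \textup{(iii)}, it is enough to require \textup{(D2)} of $C$. It is also enough to require \textup{(D1)}, provided that $\End_A(L(i))=k$ for all $i$.
\end{theorem}

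\begin{proof}
(i)$\Leftrightarrow$(ii) This is Lemma~\ref{lem:directed} for $B$ and for $C$. When starting from (ii), take the level function of $B$ as $\deg$.

(i)$\Rightarrow$(iii) By Proposition~\ref{prop:chain}, $A$ is quasi-hereditary with $\Delta(i)\cong M_i$. By Lemmas~\ref{lem:key} and~\ref{lem:directed}, $B$ is an exact Borel subalgebra and $C$ satisfies (D2). The same argument for the Reedy triple $(A^{op},B^{op},C^{op})$ gives (D1). The two indexings of the weights agree, since on either side the simple module of weight $i$ is the unique one annihilated by $J_{l(i)-1}$ but not by $e_i$.

(iii)$\Rightarrow$(i) We use only (D2). Index $E$ so that $P^B(i)=Be_i$, and take the level function of $A$ as $\deg$. Then $B$ is lowering by Lemma~\ref{lem:directed}, and $\Delta(i)\cong M_i$ is generated by $v_i=e_iv_i\neq0$.

Define a permutation $\tau$ of $I$ by $e_iL^C(\tau(i))\neq0$. Since $e_iM_i\neq0$ and $M_i\cong P^C(i)=\Delta^C(i)$ over $C$, the module $\Delta^C(i)$ has a composition factor of weight $\tau(i)$. Thus $\tau(i)\unlhd i$ for all $i$, and finiteness of $I$ forces $\tau$ to be the identity. So $P^C(i)=Ce_i$, and $C$ is raising by Lemma~\ref{lem:directed}.

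An isomorphism of $C$--modules $M_i\to Ce_i$ sends $v_i$ to a non-zero element of $e_iCe_i=ke_i$. Hence $\varphi_i$ is bijective, and Lemma~\ref{lem:key} gives (i).

The last sentence of the theorem follows from the next lemma.
\end{proof}

\begin{lemma}\label{lem:delta}
Let $C$ be an elementary subalgebra of a quasi-hereditary algebra $(A,\unlhd)$, and assume \textup{(D1)}. Put $d_i=\dim\End_A(L(i))$. Then $\Delta(i)\cong P^C(i)^{\oplus d_i}$ as $C$--modules, and \textup{(D2)} holds if and only if all $d_i$ equal $1$.
\end{lemma}

\begin{proof}
Let $\nabla(j)=\Delta^{A^{op}}(j)^*$. We recall the proof of the usual orthogonality relations
\[
\dim\Hom_A(\Delta(i),\nabla(j))=\delta_{ij}d_i,\qquad \Ext^1_A(\Delta(i),\nabla(j))=0.
\]
The image of a non-zero map $\Delta(i)\to\nabla(j)$ has top $L(i)$ and socle $L(j)$. So $i\unlhd j\unlhd i$, and the image is $L(i)$ by (Q2). This gives the first relation. For the second, let $t=\min\{l(i),l(j)\}$. The ideal $J_{t-1}$ is idempotent and annihilates both modules, so it annihilates every extension between them. Over $A/J_{t-1}$, either $\Delta(i)$ is projective or $\nabla(j)$ is injective, by (Q1) and (Q3).

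By (D1), $A$ is a projective left $C$--module and $\nabla(j)\cong(L^C(j)^*\otimes_CA)^*\cong\Hom_C(A,L^C(j))$. Adjunction therefore gives
\[
\Ext^n_C(\Delta(i),L^C(j))\cong\Ext^n_A(\Delta(i),\nabla(j)).
\]
Taking $n=1$ shows that $\Delta(i)$ is projective over $C$, and taking $n=0$ shows that its top is $L^C(i)^{\oplus d_i}$. Finally, $C^{op}$ is lowering by Lemma~\ref{lem:directed}. So $C$ is raising, and hence quasi-hereditary with projective standard modules.
\end{proof}

\begin{example}\label{ex:field}
Let $k=\mathbb R$, $A=\mathbb C$ and $B=C=\mathbb R$. Then $B$ is an exact Borel subalgebra and $C$ satisfies (D1), but $\mu$ is not surjective. So the proviso at the end of Theorem~\ref{thm:first} cannot be dropped. It holds automatically when $k$ is algebraically closed. It also holds if one adds $\End_A(L(i))\cong\End_B(L^B(i))$ to the definition of an exact Borel subalgebra, as is done in \cite{Con,RR}.
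\end{example}

\section{Characterising Reedy algebras by idempotent subalgebras and quotients}

Fix $E$ and $\deg$, a raising subalgebra $C$ and a lowering subalgebra $B$ of $A$. This is \cite[Setup~5.1]{CDK}. For an idempotent $e=s_t$, consider the following conditions.
\begin{itemize}
\item[(a)] The triple $(eAe,eCe,eBe)$ is Reedy.
\item[(b)] The triple $(A/AeA,\,C/CeC,\,B/BeB)$ is Reedy; this includes injectivity of the natural maps from $C/CeC$ and $B/BeB$ to $A/AeA$.
\item[(c)] Multiplication $Ae\otimes_{eAe}eA\to AeA$ is bijective.
\end{itemize}
According to \cite[Theorem~5.3]{CDK}, if $A=CB$, then $(A,C,B)$ is Reedy if and only if (a)--(c) hold for some $e$, if and only if they hold for every $e$. However, one idempotent does not suffice.

\begin{example}\label{ex:counter}
Let $A$ be given by the quiver
\[
1\xrightarrow{\ b\ }0\xrightarrow{\ c\ }2
\]
with the relation $cb=0$. It has basis $e_0,e_1,e_2,b,c$, where $b=e_0be_1$ and $c=e_2ce_0$. Set $\deg i=i$. Then $C=S\oplus kc$ is raising, $B=S\oplus kb$ is lowering, and $A=CB$.

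Take $e=e_0+e_1$. Then $eCe=eS$ and $eBe=eAe$, so (a) holds. All three algebras in (b) equal $k$, so (b) holds. Since $eA=eAe$, both sides in (c) are $Ae$, so (c) holds. But $c\otimes b$ is a non-zero element of $Ce_0\otimes_ke_0B$ killed by $\mu$. Indeed, $\dim C\otimes_SB=6$ and $\dim A=5$, so $(A,C,B)$ is not Reedy.

The proof in \cite{CDK} breaks down where (c) for $e$ is said to restrict to (c) for the smaller idempotents $s_\kappa$. Here $Ae_0\otimes_ke_0A$ has dimension four, while $Ae_0A$ has dimension three.
\end{example}

The theorem of Dlab and Ringel \cite[Theorem~1]{DRcomp} also requires good filtrations of the $eAe$--modules $Ae$ and $eA$. For Reedy algebras, that role is played by the following condition.
\begin{itemize}
\item[(d)] The multiplication maps $Ce\otimes_{eCe}eAe\to Ae$ and $eAe\otimes_{eBe}eB\to eA$ are bijective.
\end{itemize}

\begin{theorem}\label{thm:second}
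Let $C$ be raising and $B$ lowering. The following are equivalent.
\begin{itemize}
\item[(i)] The triple $(A,C,B)$ is Reedy.
\item[(ii)] Conditions \textup{(a)--(d)} hold for some $e=s_t$.
\item[(iii)] Conditions \textup{(a)--(c)} hold for every $e=s_t$.
\end{itemize}
In this case \textup{(d)} also holds for every $e=s_t$.
\end{theorem}

\begin{proof}
Fix $e=s_t$. By \eqref{eq:deg}, $CeC=Ce$ and $BeB=eB$. The decomposition $C\otimes_SB=\bigoplus_iCe_i\otimes_ke_iB$ therefore gives a commutative diagram with exact rows, whose vertical maps are induced by multiplication:
\[
\begin{CD}
0@>>>Ce\otimes_SeB@>>>C\otimes_SB@>>>(C/CeC)\otimes_S(B/BeB)@>>>0\\
@. @V{\mu'}VV @V{\mu}VV @V{\mu''}VV @.\\
0@>>>AeA@>>>A@>>>A/AeA@>>>0.
\end{CD}
\]
The properties of being raising and lowering pass to the subalgebras and quotients in (a) and (b). So (a) says that $eCe\otimes_SeBe\to eAe$ is bijective, and (b) says that $\mu''$ is bijective. (A bijective $\mu''$ embeds $C/CeC$ and $B/BeB$, by $x\mapsto x\otimes1$ and $y\mapsto1\otimes y$.) If (a) and (d) hold, then
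\begin{equation}\label{eq:corner}
Ce\otimes_SeB\ \cong\ Ce\otimes_{eCe}eAe\otimes_{eBe}eB\ \cong\ Ae\otimes_{eAe}eA,
\end{equation}
by (a) and (d) respectively. The composite sends $x\otimes y$ to $x\otimes y$, so it identifies $\mu'$ with the surjective map in (c).

(ii)$\Rightarrow$(i) Both $\mu'$ and $\mu''$ are bijective, and hence so is $\mu$.

(i)$\Rightarrow$(ii), (iii) We check (a)--(d) for an arbitrary $e=s_t$. Multiplying the bimodule isomorphism $\mu$ by $e$ on both sides and using \eqref{eq:deg} gives (a). Multiplying on the right only gives
\[
Ae\cong Ce\otimes_SeBe\cong Ce\otimes_{eCe}eAe,
\]
which is the first half of (d); the second half is symmetric. Now $\mu'$ is surjective by \eqref{eq:corner}, and it is injective as a restriction of $\mu$. This gives (c). The diagram then shows that $\mu''$ is bijective, which is (b).

(iii)$\Rightarrow$(i) Take $e=1$ in (a).
\end{proof}

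\begin{remark}
Suppose that $A=CB$ and that $e=s_t$, where $t$ is the lowest degree that occurs. Then $Be=eS=eC$, so $Ae=Ce$, $eA=eB$ and $eAe=eCe=eBe$. Thus (d) is automatic, and the criterion of \cite[Theorem~5.3]{CDK} is correct for this $e$. In particular, if $A=CB$ and at least two degrees occur, then (iii) implies (i) even when $e=1$ is excluded. Example~\ref{ex:counter} shows that (d) is needed as soon as $e$ involves two degrees.
\end{remark}

\end{document}
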